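\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Convergent Psi-Series for Solitary Waves and Kinks\\[1mm]
of the Fractional Ginzburg--Landau Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-dimensional Ginzburg--Landau equation with a Riesz derivative of any real order $0<\alpha<2$ is studied. We treat its kink, and every even, positive, monotonically decaying solitary wave for a polynomial nonlinearity of degree $s$ with nonnegative coefficients. It is proved that each of these solutions has exactly two singularities nearest to the real axis, and that it behaves there like a power of order $\alpha/(1-s)$ with an explicit coefficient. All resonances are located. They are real and simple, and there are infinitely many. Near the singularities the solution is the sum of a psi-series that converges in finite blocks, with no arithmetic condition on $\alpha$. The exact decay law of the Fourier transform follows. The formal psi-series proposed by Tarasov for the Riemann--Liouville equation of rational order is also shown to converge, and is extended to irrational orders.
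\end{abstract}

\section{Introduction}

Nonlinear equations with derivatives of noninteger order describe waves in media with fractal dispersion or long-range interaction. A basic model is the fractional Ginzburg--Landau (FGL) equation of Weitzner and Zaslavsky \cite{WZ}. Its stationary solutions include the ground states of the fractional Schr\"odinger equation \cite{FL,FLS} and the layers of the fractional Allen--Cahn equation \cite{CS}.

Tarasov \cite{T} proposed to study the FGL equation by psi-series. From a balance of dominant terms he obtained the exponent $\alpha/(1-s)$ for order $\alpha$ and degree $s$, and for rational $\alpha\in(1,2)$ he constructed a formal series. Convergence was not considered. Moreover, the Riesz derivative of the model was replaced by a Riemann--Liouville derivative whose lower terminal is the singular point itself, so the calculation does not say which singularities the solutions of the model have. A formal Painlev\'e test of the same kind is used in \cite{Fi}. For blow-up on the real axis, Roberts and Olmstead \cite{RO} found growth rates by asymptotic matching, and Srivastava \cite{Sr} recently proved two-sided bounds for $1<\alpha\le2$. Solitary waves of nonlocal equations are known to be analytic in some strip \cite{LB,BL,CN}. To our knowledge, the singularities that bound the strip have been determined only for explicit solutions, such as Benjamin's wave $2/(1+x^2)$.

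In this paper these singularities are determined for the Riesz equation and every real $\alpha\in(0,2)$. For example, let $Z$ be the ground state of $|D|^\alpha Z+Z=Z^s$, with an integer $s\ge2$, and put $\beta=\alpha/(s-1)$. We prove that the singularities nearest to the real axis are two points $\pm i\delta$, and that, with $\tau=\delta+ix$,
\[
Z(x)=f\tau^{-\beta}\Bigl(1+\sum_{n\ge1}w_n(\tau)\Bigr),\qquad
f^{s-1}=\frac{\Gamma(\beta+\alpha)}{\Gamma(\beta)} .
\]
Each $w_n$ is a finite sum of terms $\tau^\rho(\log\tau)^m$ with $\rho>0$, and the series converges near $\tau=0$ in sectors of any opening. As a consequence,
\[
\widehat Z(\xi)\sim\frac{2\pi f}{\Gamma(\beta)}\,|\xi|^{\beta-1}e^{-\delta|\xi|}\qquad(|\xi|\to\infty).
\]

Section 2 continues the solutions to the complex plane. Section 3 gives the singular behavior, and section 4 the resonances. The psi-series is constructed in section 5. Section 6 contains its recurrence relations and examples, and section 7 the decay of the Fourier transform. Section 8 proves convergence of the series of \cite{T}, and section 9 is a conclusion.

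\section{FGL equation in the complex plane}

Let $|D|^\alpha$, $0<\alpha<2$, be the Riesz derivative, with symbol $|\xi|^\alpha$. If $g\ne0$ and $ab<0$, a rescaling brings the stationary FGL equation $g|D|^\alpha Z+aZ+bZ^3=0$ to the form
\begin{equation}\label{FGL}
|D|^\alpha Z+Z=N(Z),\qquad x\in\mathbb R,
\end{equation}
with $N(z)=z^3$ or $N(z)=(3z-z^3)/2$. We consider bounded continuous solutions of two kinds.

\begin{itemize}
\item[(S)] \emph{Solitary waves.} Here $N(z)=\sum_{k=2}^s b_kz^k$ with $b_k\ge0$ and $\kappa:=b_s>0$. The solution is even, positive, nonincreasing for $x>0$, and tends to $0$ at infinity.
\item[(K)] \emph{The kink.} Here $N(z)=(3z-z^3)/2$, and we put $s=3$, $\kappa=1/2$. The solution is odd and nondecreasing, and $Z(\pm\infty)=\pm1$.
\end{itemize}

For $N(z)=z^s$, solitary waves exist when $\alpha>(s-1)/(s+1)$, and every positive solution of finite energy is a translate of one \cite{FL,FLS}. The kink exists for all $\alpha\in(0,2)$ \cite{CS}. Throughout,
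\begin{equation}\label{const}
\beta=\frac{\alpha}{s-1},\qquad R(z)=\frac{\Gamma(z+\alpha)}{\Gamma(z)},\qquad
f=\Bigl(\frac{R(\beta)}{\kappa}\Bigr)^{1/(s-1)},
\end{equation}
and $C$ denotes various positive constants.

We use two classical theorems \cite{Wi}. By Bernstein's theorem, a bounded completely monotone function on $(0,\infty)$ is the Laplace transform of a finite positive measure. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence, if this is finite.

The function $(1+z^{\alpha/2})^{-1}$ is completely monotone. Hence $(1+|D|^\alpha)^{-1}=\int e^{t\Delta}\nu(dt)$ for a probability measure $\nu$ on $(0,\infty)$. Let $G\in L^1(\mathbb R)$ be the kernel of this operator. Equation (\ref{FGL}) is understood as $Z=G*N(Z)$.

\subsection*{Analyticity in a strip}

Results of this type are known \cite{LB,BL,CN}. We give a short proof that covers both cases. Take $\chi$ with $\widehat\chi\in C_c^\infty$ and $\int\chi=1$. Put $\chi_M=M\chi(M\,\cdot)$ and $B=G-\chi_M*G$, so that $\|B\|_{L^1}\to0$ as $M\to\infty$. The function $\zeta\mapsto(\chi_M*Z)(\cdot+\zeta)$ is entire with values in the space $C_b(\mathbb R)$ of bounded continuous functions. For large $M$ and small complex $\zeta$, the map
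\[
Y\mapsto(\chi_M*Z)(\cdot+\zeta)+B*N(Y)
\]
is a contraction of the ball of radius $\|\chi\|_{L^1}\|Z\|_\infty+2$. Its fixed point is holomorphic in $\zeta$, and for real $\zeta$ it equals $Z(\cdot+\zeta)$. Thus $Z$ is bounded and holomorphic in a strip, and all its derivatives are bounded on $\mathbb R$.

\subsection*{Representation by Gaussians}

The operator $T=-x^{-1}d/dx$ preserves the class of smooth even functions that are bounded with all their derivatives, since $T\phi(x)=-\int_0^1\phi''(\theta x)\,d\theta$. Let $G_\ell$ be the operator $\int e^{t\Delta}\nu(dt)$ on radial functions in $\mathbb R^{2\ell+1}$. The radial Laplacians satisfy $T\Delta_{2\ell+1}=\Delta_{2\ell+3}T$. By uniqueness of bounded solutions of the heat equation, $TG_\ell=G_{\ell+1}T$.

The formula for the radial heat kernel gives $x^\ell G_\ell\phi=H_\ell(x^\ell\phi)$, where $H_\ell$ is the operator on $(0,\infty)$ with the symmetric kernel
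\[
H_\ell(x,x')=\int\frac{\sqrt{xx'}}{2t}\,e^{-(x^2+x'^2)/4t}\,I_{\ell-1/2}\Bigl(\frac{xx'}{2t}\Bigr)\nu(dt).
\]
The modified Bessel functions satisfy $0<I_{\ell+1/2}<I_{\ell-1/2}$ on $(0,\infty)$. Hence $0<H_{\ell+1}<H_\ell$ pointwise for $\ell=0,1,\dots$. This comparison is used in \cite{FLS} to prove nondegeneracy. We apply it to higher derivatives of $Z$.

Put $W=TZ$, $\ell=1$ in case (S), and $W=Z'$, $\ell=0$ in case (K). In both cases
\begin{equation}\label{W}
W=G_\ell(VW),\qquad W\ge0,\qquad V:=N'(Z)>0 .
\end{equation}
(For the kink, $|Z|<1$ by monotonicity and analyticity.) The function $Y_0=x^\ell W=|Z'|$ is integrable on $(0,\infty)$, is not identically zero, and satisfies $Y_0=H_\ell(VY_0)$.

We show by induction that $T^kW\ge0$ for all $k$. Let $k\ge1$, and suppose $T^iW\ge0$ for $i<k$. Then $T^jV\ge0$ for $j\le k$. In case (S) this follows from the Leibniz rule and $b_k\ge0$. In case (K) it follows from
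\[
TV=3W\,Z/x=3W(x)\int_0^1W(\theta x)\,d\theta .
\]
Applying $T^k$ to (\ref{W}), we get $T^kW\ge G_{\ell+k}(V\,T^kW)$. Hence $Y=x^{\ell+k}\max(-T^kW,0)$ satisfies $Y\le H_{\ell+k}(VY)$. The function $Y$ is bounded, because for $x\ge1$ the function $x^{\ell+k}T^kW$ is a combination of derivatives of $Z$ with bounded coefficients. If $Y\not\equiv0$, then
\[
\int VY_0Y\le\int VY_0\,H_{\ell+k}(VY)<\int VY_0\,H_\ell(VY)=\int VY_0Y<\infty ,
\]
which is impossible. This completes the induction.

Since $T=-2\,d/d(x^2)$, Bernstein's theorem gives
\begin{equation}\label{mix}
W(x)=\int e^{-\lambda x^2}\mu(d\lambda)
\end{equation}
with a finite measure $\mu\ge0$. It has no atom at $0$, because $Y_0$ is integrable. Define
\[
\delta=\sup\Bigl\{y\ge0:\ \int e^{\lambda y^2}\mu(d\lambda)<\infty\Bigr\}.
\]
As $W$ is even and analytic at $0$, Landau's theorem gives $\delta>0$. By (\ref{mix}), $W$ and $Z$ are holomorphic in the star-shaped domain
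\[
\Omega=\{x\in\mathbb C:\ \re x^2>-\delta^2\}.
\]
If $\delta<\infty$, then $Z$ is singular at $\pm i\delta$, again by Landau's theorem.

\subsection*{The equation on the imaginary axis}

In case (S) we have $Z=\int e^{-\lambda x^2}(2\lambda)^{-1}\mu(d\lambda)$, and in case (K) we have $Z'=W$. The Fourier transform of a Gaussian is positive. Therefore
\[
Z(x)=2\int_0^\infty q(\xi)\cos x\xi\,d\xi\quad\text{(S)},\qquad
Z(x)=2\int_0^\infty q(\xi)\sin x\xi\,d\xi\quad\text{(K)},
\]
with a continuous $q>0$. Here $q$ is integrable in case (S), and $\xi q$ is integrable in both cases. By Tonelli's theorem, the integrals
\[
u(y)=\int_1^\infty q(\xi)e^{y\xi}d\xi,\qquad u_\alpha(y)=\int_1^\infty\xi^\alpha q(\xi)e^{y\xi}d\xi
\]
converge for $\re y<\delta$. The function $N(Z)-Z$ has the same representation as $Z$, with $\xi^\alpha q$ in place of $q$. To see this, take the Fourier transform of $Z'=G*(N(Z))'$ and integrate back, using decay in case (S) and oddness in case (K).

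Define
\[
\begin{array}{lll}
U(y)=Z(iy),& F(U)=N(U)-U&\text{in case (S)},\\[1mm]
U(y)=-iZ(iy),& F(U)=(U+U^3)/2&\text{in case (K)}.
\end{array}
\]
The polynomial $F$ has leading term $\kappa U^s$. Replacing $\cos$ and $\sin$ by $\cosh$ and $\sinh$, we see that $U-u$ and $F(U)-u_\alpha$ extend holomorphically to $\re y>-\delta$ and are $O(e^y)$ for $y\ge0$. Also,
\begin{equation}\label{weyl}
u(y)=\frac1{\Gamma(\alpha)}\int_{-\infty}^y(y-y')^{\alpha-1}u_\alpha(y')\,dy' .
\end{equation}
The part of this integral over $y'<0$ is holomorphic in $\re y>0$. So is the fractional integral of $F(U)-u_\alpha$ over the segment $[0,y]$. We arrive at
\begin{equation}\label{volt}
U(y)=h(y)+\frac1{\Gamma(\alpha)}\int_0^y(y-y')^{\alpha-1}F(U(y'))\,dy',\qquad0<y<\delta,
\end{equation}
where $h$ is holomorphic in the whole half-plane $\re y>0$. Thus the Riesz equation becomes a forced Riemann--Liouville equation whose terminal is a regular point of $Z$.

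\section{Singular behavior of the solutions}

\subsection*{Two-sided bounds}

We first show that
\begin{equation}\label{blow}
u\to\infty,\qquad U\sim u,\qquad u_\alpha\sim\kappa u^s\qquad\text{as }y\uparrow\delta .
\end{equation}
If $\delta=\infty$, then $e^y=o(u)$ because $q>0$, and (\ref{blow}) follows. If $\delta<\infty$, it suffices to show that the increasing function $u$ is unbounded.

Suppose it is bounded. Then $U$ is bounded on $[0,\delta)$. Take $y_1\in(\delta/2,\delta)$ and include the integral over $[0,y_1]$ in the forcing term of (\ref{volt}). The new forcing is holomorphic in the half-disc $\re y>y_1$, $|y-y_1|<1$, and is bounded there uniformly in $y_1$. Picard iteration along segments from $y_1$ gives a holomorphic solution in a half-disc whose radius does not depend on $y_1$. By uniqueness it agrees with $U$ on the real axis. For $y_1$ near $\delta$ this continues $U$ through $\delta$, a contradiction. So (\ref{blow}) holds.

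Let $y$ be close to $\delta$, and define $y'$ by $u(y')=2u(y)$. Since $u_\alpha$ increases, (\ref{weyl}) gives $2u(y)\ge(y'-y)^\alpha u_\alpha(y)/\Gamma(\alpha+1)$. Hence $y'-y\le Cu(y)^{-1/\beta}$. Summing over successive doublings, as in \cite{Sr}, we get $\delta-y\le Cu(y)^{-1/\beta}$. In particular $\delta<\infty$.

Now define $y'$ by $u(y')=2e\,u(y)$, and put $\Lambda=(2u_\alpha(y')/u(y'))^{1/\alpha}$. By Markov's inequality, the frequencies $\xi\le\Lambda$ contribute at least half of $u(y')$. Therefore $u(y'-1/\Lambda)\ge u(y')/(2e)=u(y)$, and so $\delta-y\ge1/\Lambda\ge C^{-1}u(y)^{-1/\beta}$. Together,
\begin{equation}\label{two}
C^{-1}\le\tau^\beta U(\delta-\tau)\le C\qquad\text{for small }\tau>0 .
\end{equation}

\subsection*{The exact coefficient}

Put $\tau=\delta-y=e^{-t}$ and
\begin{equation}\label{Phi}
v(t)=\frac{\tau^\beta U}{f},\qquad
\Phi(t)=\frac{\tau^{\beta+\alpha}F(U)}{fR(\beta)}=v^s+\sum_{k=1}^{s-1}d_k\,e^{-(s-k)\beta t}v^k ,
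\end{equation}
where the $d_k$ are constants. We multiply $v$ and $\Phi$ by a smooth cutoff equal to $1$ for $\tau\le\delta/3$ and to $0$ for $\tau\ge\delta/2$, and keep their names. The functions $v,\Phi,v',\Phi'$ are then bounded on $\mathbb R$. This follows from (\ref{two}), the inequality $|u(y)|\le u(\re y)$, and Cauchy's estimate.

Equation (\ref{volt}) becomes
\begin{equation}\label{conv}
v=K*\Phi+E,\qquad K(t)=\frac{R(\beta)}{\Gamma(\alpha)}\,e^{-\beta t}(1-e^{-t})^{\alpha-1}\mathbf 1_{t>0}.
\end{equation}
The functions $E$ and $E'$ are bounded and vanish near $-\infty$. Both $h(\delta-\tau)$ and the part of the integral removed by the cutoff are holomorphic for $|\tau|<\delta/3$. Hence, for some $t_1$,
\begin{equation}\label{E}
E(t)=\sum_{k\ge0}h_k\,e^{-(\beta+k)(t-t_1)}\quad(t\ge t_1),\qquad\sum_k|h_k|<\infty .
\end{equation}
The Laplace transform of $K$ is $\widetilde K(\lambda)=R(\beta)/R(\beta+\lambda)$. In particular $\int K=1$.

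To exclude oscillations of $v$ we use Popov's frequency method (see \cite{NS}). For $\omega>0$, the phase of $R(\beta+i\omega)$ is
\[
\vartheta(\omega)=\int_\beta^{\beta+\alpha}\im\frac{\Gamma'}{\Gamma}(z+i\omega)\,dz
=\int_\beta^{\beta+\alpha}\sum_{k\ge0}\frac{\omega}{(z+k)^2+\omega^2}\,dz .
\]
It is positive, and smaller than the same integral over $[\beta,\beta+2]$. The latter equals $\arg(\beta+i\omega)+\arg(\beta+1+i\omega)<\pi$. Moreover $\vartheta'(0)>0$, and $R(\beta+i\omega)\sim(i\omega)^\alpha$ as $\omega\to\infty$. Consequently
\begin{equation}\label{popov}
-\omega\,\im\widetilde K(i\omega)\ge C^{-1}\,\frac{\omega^2}{(1+\omega^2)^2}\qquad(\omega\in\mathbb R).
\end{equation}

Let $\Phi_n(t)=\chi_0(t-n)\Phi(t)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $K(t)=0$ for $t<0$,
\[
\int_{\mathbb R}\Phi_n\,(K*\Phi_n')\,dt=\int_{-\infty}^n\Phi\,(v'-E')\,dt+O(1)=O(1).
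\]
The last step holds because $\Phi-v^s$ and $E'$ are integrable and $v^sv'$ is the derivative of a bounded function. Put $k_0(t)=e^{-|t|}/2$. By Parseval's identity and (\ref{popov}), $k_0*\Phi_n'$ is bounded in $L^2$. By Fatou's lemma, $k_0*\Phi'\in L^2(\mathbb R)$.

Every sequence of translates $v(\cdot+t_n)$ with $t_n\to\infty$ has a subsequence that converges locally uniformly. The limit $v_\infty$ is bounded, and positive by (\ref{two}). Since $k_0*\Phi'\in L^2$, the function $k_0*v_\infty^s$ is constant. Applying $1-d^2/dt^2$, we see that $v_\infty$ is constant. Then (\ref{conv}) gives $v_\infty=v_\infty^s$, so $v_\infty=1$. We have proved the following.

\begin{theorem}\label{th1}
Let $0<\alpha<2$, and let $Z$ be a solution of type {\rm(S)} or {\rm(K)}. There is $\delta\in(0,\infty)$ such that $Z$ is holomorphic in $\re x^2>-\delta^2$ and
\[
\lim_{\tau\downarrow0}\tau^{\alpha/(s-1)}\,U(\delta-\tau)=f .
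\]
In particular, $\pm i\delta$ are the only singular points of $Z$ in the closed strip $|\im x|\le\delta$.
\end{theorem}

\section{Resonances}

The linearization of (\ref{conv}) at $v=1$ has the characteristic equation $s\widetilde K(-r)=1$ for a mode $\tau^r$. This is $R(\beta-r)=sR(\beta)$. We clear denominators and define the resonances as the zeros of the entire function
\begin{equation}\label{res}
\frac1{\Gamma(\beta-r)}-\frac{sR(\beta)}{\Gamma(\beta+\alpha-r)} .
\end{equation}
Since $sR(\beta)=R(\beta+1)$, one of them is $r_{-1}=-1$. It corresponds to a shift of the singular point.

Write $z=\beta-r$. If $\alpha=1$, then (\ref{res}) equals $(z-\beta-1)/\Gamma(z+1)$, and the other zeros are $r_j=\beta+j+1$, $j\ge0$. If $\alpha\ne1$, the zeros are exactly the roots of $R(z)=sR(\beta)$. We locate them by an interlacing argument familiar from the theory of L\'evy processes \cite{KKP}. For $0<a<1$, the beta integral gives
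\[
\frac{\Gamma(z)}{\Gamma(z+a)}=\frac1{\Gamma(a)}\sum_{k\ge0}\frac{(1-a)_k}{k!}\,\frac1{z+k}.
\]
The coefficients are positive, so $\Gamma(z+a)/\Gamma(z)$ maps the upper half-plane into itself. The same is then true of
\[
M(z)=R(z)-sR(\beta)\quad(\alpha<1),\qquad
M(z)=\frac{\Gamma(z+\alpha)}{\Gamma(z+1)}-\frac{sR(\beta)}{z}\quad(\alpha>1).
\]
The zeros of $M$ are the required roots. They are therefore real and simple. There is exactly one between consecutive poles of $M$, and $z=\beta+1$ is the only one to the right of all poles. The poles are $-\alpha-j$ for $j\ge0$, together with $0$ if $\alpha>1$. The value $M(-1-j)$ is negative for $\alpha<1$ and positive for $\alpha>1$. Hence the remaining zeros $z_j=\beta-r_j$ lie strictly between $-1-j$ and $-\alpha-j$.

We also need the residues. Still for $\alpha\ne1$, put
\[
\epsilon_j=r_j-\beta-j-1\quad(j\ge0),\qquad c_j=R(\beta)/R'(\beta-r_j)\quad(j\ge-1).
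\]
Then $0<|\epsilon_j|<|\alpha-1|<1$. The reflection formula gives
\[
R(z)=\frac{\sin\pi z}{\sin\pi(z+\alpha)}\cdot\frac{\Gamma(1-z)}{\Gamma(1-z-\alpha)},
\]
and the last factor is asymptotic to $(-z)^\alpha$ in the left half-plane. From $R(z_j)=sR(\beta)$ we get $\epsilon_j=O(j^{-\alpha})$. Logarithmic differentiation gives $R'(z_j)/R(z_j)=-1/\epsilon_j+O(1)$. Thus
\begin{equation}\label{cj}
|c_j|\le C|\epsilon_j|\le C(1+j)^{-\alpha}\qquad(j\ge0).
\end{equation}
The reflection formula and Stirling's formula also give $|R(z)|\ge C^{-1}n^\alpha$ on the circles $|z|=n+\frac12$ for large $n$. Cauchy's theorem on these circles yields
\begin{equation}\label{pf}
\widetilde{\mathcal G}(\lambda):=\frac{\widetilde K(\lambda)}{1-s\widetilde K(\lambda)}
=\frac{R(\beta)}{R(\beta+\lambda)-sR(\beta)}=\sum_{j\ge-1}\frac{c_j}{\lambda+r_j}.
\end{equation}
For $\alpha=1$ this holds with $c_{-1}=\beta$ and $c_j=\epsilon_j=0$ for $j\ge0$. Terms with $c_j=0$ are omitted from all sums below.

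By (\ref{cj}), the sequence $(c_j)$ belongs to $\ell^p$ for some finite $p>1$. Since $r_j=j+O(1)$, H\"older's inequality gives
\begin{equation}\label{hold}
\sup_{X\in\mathbb R}\ \sum_j\frac{|c_j|}{1+|r_j-X|}<\infty .
\end{equation}

The resonance structure is summarized as follows.

\begin{theorem}\label{th2}
All zeros of {\rm(\ref{res})} are real and simple. They are $-1$ and a sequence $r_0<r_1<\dots$, where $r_j$ lies between $\beta+j+1$ and $\beta+j+\alpha$, strictly if $\alpha\ne1$. Moreover $r_j=\beta+j+1+O(j^{-\alpha})$.
\end{theorem}

\section{Psi-series for arbitrary real order}

Let $\Sigma$ be the set of nonempty finite sums of the numbers $\beta,r_0,r_1,\dots$, with repetitions allowed. It has finitely many points in each bounded interval. We have no lower bound for the distance from a resonance to the other points of $\Sigma$, so small divisors may occur. We avoid them by keeping nearly resonant terms together, in the spirit of the \'Ecalle--Roussarie compensators \cite{Ro}.

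\subsection*{An equation on the half-line}

Put $w=v-1$ and $\Psi=\Phi-1-sw$. Both are bounded on $\mathbb R$ and tend to $0$ at $+\infty$. By (\ref{Phi}), for large $t$ we have $\Psi=P(e^{-\beta t},w)$, where
\[
P(X,w)=(1+w)^s-1-sw+\sum_{k=1}^{s-1}d_kX^{s-k}(1+w)^k .
\]
On the imaginary axis, (\ref{pf}) is the two-sided Laplace transform of the integrable function
\[
\mathcal G(t)=\sum_{j\ge0}c_je^{-r_jt}\quad(t>0),\qquad \mathcal G(t)=-c_{-1}e^{t}\quad(t<0).
\]
Thus $\mathcal G=K+s\,\mathcal G*K$. Equation (\ref{conv}) reads $w=K*(sw+\Psi)+E$, and therefore
\begin{equation}\label{wG}
w=\mathcal G*\Psi+(E+s\,\mathcal G*E).
\end{equation}

We claim that for $t>t_1$ the bracket equals $\sum_{j\ge0}a^0_je^{-r_j(t-t_1)}$, with $\sum|a_j^0|<\infty$. The part of $E$ supported in $t\le t_1$ contributes coefficients $O(|c_j|/r_j)$, which are summable. For the terms of (\ref{E}), let $E_k(t)=e^{-(\beta+k)t}\mathbf 1_{t>0}$. Direct integration gives, for $t>0$,
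\[
E_k+s\,\mathcal G*E_k=\bigl(1+s\widetilde{\mathcal G}(-\beta-k)\bigr)e^{-(\beta+k)t}
-s\sum_{j\ge0}\frac{c_j}{r_j-\beta-k}\,e^{-r_jt}.
\]
If $\alpha\ne1$ or $k=0$, then $R(-k)=0$ and the first term vanishes. Otherwise it is a multiple of $e^{-r_{k-1}t}$, with coefficient bounded in $k$. In the sum, the coefficient with $j=k-1$ is bounded by (\ref{cj}). All other denominators are at least $1-|\alpha-1|$ in modulus. By (\ref{hold}), the coefficients are absolutely summable uniformly in $k$. This proves the claim.

Now move the origin of $t$ to a large $t_0$, and put $\varepsilon=e^{-\beta t_0}$. For $t\ge0$, equation (\ref{wG}) takes the Lyapunov--Perron form
\begin{equation}\label{LP}
w=\sum_{j\ge0}a_je^{-r_jt}+\mathcal S\,P(\varepsilon e^{-\beta t},w),
\end{equation}
where
\[
\mathcal S\phi(t)=\sum_{j\ge0}c_j\int_0^te^{-r_j(t-t')}\phi(t')\,dt'-c_{-1}\int_t^\infty e^{t-t'}\phi(t')\,dt' .
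\]
In the original variable,
\[
a_j=a_j^0e^{-r_j(t_0-t_1)}+c_j\int_{-\infty}^{t_0}e^{-r_j(t_0-t')}\Psi(t')\,dt' .
\]
Since $\sum_{j\ge0}|c_j|/r_j<\infty$, the operator $\mathcal S$ is bounded on $C_b[0,\infty)$. By dominated convergence, $\sum|a_j|\to0$ as $t_0\to\infty$.

\subsection*{An algebra of psi-series}

Fix $\gamma\in(0,\beta)$ with $1/\gamma$ an integer, and an integer $L\ge\beta+3$. Choose $0<\eta<\min(1,\beta-\gamma)$ so that the set $\pm\eta+\gamma\mathbb Z$ contains neither $\beta$ nor any $r_j$. This excludes only countably many $\eta$. The open intervals
\[
J_n=(n\gamma+\eta,\ nL-\eta),\qquad n\ge1,
\]
satisfy
\[
J_n+J_{n'}\subset J_{n+n'},\qquad\beta\in J_1,\qquad r_j\in J_{j+1}\quad(j\ge0).
\]
Let $\Delta_{jn}$, $j\ge-1$, be the distance from $r_j$ to the endpoints of $J_n$. The set $\pm\eta+\gamma\mathbb Z$ contains these endpoints and is invariant under integer shifts, and $\epsilon_j\to0$. Hence $\inf_{j,n}\Delta_{jn}>0$, and (\ref{hold}) gives
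\begin{equation}\label{A}
A:=\sup_n\sum_{j\ge-1}\frac{|c_j|}{\Delta_{jn}}<\infty .
\end{equation}

The interval $J_n$ has midpoint $np$, where $p=(L+\gamma)/2$, and half-length $l_n=n(L-\gamma)/2-\eta$. Let $\mathcal E_n$ be the finite-dimensional space spanned by the functions $t^me^{-\rho t}$ with $\rho\in\Sigma\cap J_n$ and $0\le m<n$. For $\phi\in\mathcal E_n$ put
\[
\phi_{[k]}=\frac{d^k}{dt^k}\bigl(e^{npt}\phi\bigr)\Big|_{t=0},\qquad
\|\phi\|_n=\sup_{k\ge0}\ l_n^{-k}\,|\phi_{[k]}| .
\]
This norm is finite because $|\rho-np|<l_n$, and $\|e^{-\rho t}\|_n=1$. The Leibniz rule and the inequality $l_n+l_{n'}\le l_{n+n'}$ give $\|\phi\psi\|_{n+n'}\le\|\phi\|_n\|\psi\|_{n'}$. Taylor's series gives, for complex $t$ with $\re t\ge0$,
\begin{equation}\label{grow}
|\phi(t)|\le\|\phi\|_n\,e^{-np\re t+l_n|t|}\le\|\phi\|_n\,e^{-n\gamma\re t+nL|\im t|}.
\end{equation}

Let $\mathcal B$ be the space of sequences $(\phi_n)_{n\ge1}$ with $\phi_n\in\mathcal E_n$ and finite norm $\sum\|\phi_n\|_n$. With the Cauchy product it is a Banach algebra. By (\ref{grow}), summation is a homomorphism from $\mathcal B$ to $C_b[0,\infty)$ of norm at most one. We regard $e^{-\beta t}$ as an element of $\mathcal E_1$, and $e^{-r_jt}$ as an element of $\mathcal E_{j+1}$.

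Let $\mathcal B'\subset\mathcal B$ be the closed subspace in which $\phi_1$ is a multiple of $e^{-\beta t}$, and $\phi_n$ contains only powers $t^m$ with $m\le n-2$ when $n\ge2$. Every product of two elements of $\mathcal B$ lies in $\mathcal B'$. Hence $w\mapsto P(\varepsilon e^{-\beta t},w)$ maps $\mathcal B$ into $\mathcal B'$.

We now lift $\mathcal S$ to an operator from $\mathcal B'$ to $\mathcal B$. Let $\phi$ be the $n$th component of an element of $\mathcal B'$, and fix $j\ge-1$. Consider the equation $\psi'+r_j\psi=\phi$. With $\zeta=r_j-np$, it is equivalent to $\psi_{[k+1]}+\zeta\psi_{[k]}=\phi_{[k]}$. Note that $\bigl||\zeta|-l_n\bigr|=\Delta_{jn}$.

If $r_j\in J_n$, take the solution with $\psi(0)=0$. Integration raises the degree in $t$ by at most one, and does not raise it when $n=1$, since $\beta\ne r_j$. So $\psi\in\mathcal E_n$, and
\[
|\psi_{[k]}|\le\|\phi\|_n\sum_{i<k}|\zeta|^{k-1-i}\,l_n^{\,i}\le\frac{l_n^k\,\|\phi\|_n}{l_n-|\zeta|}.
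\]
If $r_j\notin J_n$, then $|\zeta|>l_n$. The operator $d/dt+np$ has norm at most $l_n$ on $\mathcal E_n$, so a Neumann series gives a solution $\psi\in\mathcal E_n$. In both cases
\[
\|\psi\|_n\le\|\phi\|_n/\Delta_{jn}.
\]

The $j$th term of $\mathcal S\phi$ equals $c_j(\psi-\psi(0)e^{-r_jt})$ for $j\ge0$, and $c_{-1}\psi$ for $j=-1$. Since $|\psi(0)|\le\|\psi\|_n$, the bound (\ref{A}) shows that these formulas define an operator $\mathcal B'\to\mathcal B$ of norm at most $2A$. After summation it coincides with $\mathcal S$.

\subsection*{Convergence to the solution}

On a ball of radius $\varrho\le1$ in $\mathcal B$ or in $C_b[0,\infty)$, the map $w\mapsto P(\varepsilon e^{-\beta t},w)$ has Lipschitz constant $O(\varrho+\varepsilon)$, and its value at $0$ is $O(\varepsilon)$. Choose $\varrho$ small and then $t_0$ large. The right side of (\ref{LP}) is then a contraction of this ball in both spaces. By Theorem \ref{th1}, we may also assume that our function $w$ lies in the ball of $C_b[0,\infty)$. The sum of the fixed point in $\mathcal B$ is a fixed point in that same ball, so it equals $w$. Returning to $\tau=\tau_0e^{-t}$, where $\tau_0=e^{-t_0}$, and using (\ref{grow}), we obtain the main result.

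\begin{theorem}\label{th3}
Let $0<\alpha<2$, and let $Z$ be a solution of type {\rm(S)} or {\rm(K)}. There are constants $\gamma,L,\tau_0>0$ such that, for $0<\tau\le\tau_0$,
\begin{equation}\label{psi}
U(\delta-\tau)=f\tau^{-\beta}\Bigl(1+\sum_{n\ge1}w_n(\tau)\Bigr).
\end{equation}
Each block $w_n$ is a finite linear combination of terms $\tau^\rho(\log\tau)^m$ with $\rho\in\Sigma$, $n\gamma<\rho<nL$ and $0\le m<n$. On the Riemann surface of the logarithm,
\[
|w_n(\tau)|\le\bigl(|\tau/\tau_0|^\gamma\,e^{L|\arg\tau|}\bigr)^n\qquad(|\tau|\le\tau_0).
\]
Hence, for every $\Theta$, the series converges geometrically for $|\arg\tau|\le\Theta$ and small $|\tau|$, and continues the solution analytically to this region.
\end{theorem}

\section{Recurrence relations and examples}

Each exponent occurs in only finitely many blocks. Collecting equal exponents gives an asymptotic expansion $w\sim\sum_{\rho\in\Sigma}\tau^\rho p_\rho(\log\tau)$ with polynomials $p_\rho$, uniformly in every sector. Let $P_\rho(\log\tau)$ be the coefficient of $\tau^\rho$ in $P(\tau^\beta,w)$. It depends only on the $p_{\rho'}$ with $\rho'<\rho$. If $\rho$ is not a resonance, (\ref{LP}) and (\ref{pf}) give
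\begin{equation}\label{rec}
p_\rho=\sum_{j\ge-1}c_j(r_j-\rho-\partial)^{-1}P_\rho
=\frac{R(\beta)}{R(\beta-\rho-\partial)-sR(\beta)}\,P_\rho .
\end{equation}
Here $\partial=d/d\log\tau$, and a function of $\partial$ acts on polynomials through its Taylor series. If $\rho=r_i$, the term $j=i$ is replaced by a primitive of $-c_iP_\rho$, whose constant is not fixed by the recurrence. The least element of $\Sigma$ is $\beta$, and $p_\beta$ is constant. Hence $w=O(|\tau|^\beta)$ in every sector.

For the cubic FGL equation, $F(U)=\kappa U^3+\sigma U$, where $(\kappa,\sigma)=(1,-1)$ for the solitary wave and $(\kappa,\sigma)=(\frac12,\frac12)$ for the kink. By induction, only sums of $\alpha,r_0,r_1,\dots$ occur in the collected expansion. Since $r_0>\alpha$,
\[
U=f\tau^{-\alpha/2}\bigl(1+e_1\tau^\alpha+o(\tau^\alpha)\bigr),\qquad
e_1=\frac{\sigma}{R(-\alpha/2)-3R(\alpha/2)} .
\]
At $\alpha=2$ these formulas give $(f,e_1)=(\sqrt2,\frac16)$ and $(2,-\frac1{12})$, in agreement with the solutions $\sqrt2/\cosh x$ and $\tanh(x/2)$.

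For $\alpha=3/2$, Theorem \ref{th2} gives $7/4<r_0<9/4$ and $r_1>11/4$. Therefore, with a constant $A_0$,
\[
U=\sqrt{\frac{\Gamma(9/4)}{\kappa\,\Gamma(3/4)}}\;\tau^{-3/4}
\Bigl(1+e_1\tau^{3/2}+A_0\tau^{r_0}+O(\tau^{11/4})\Bigr).
\]

For $\alpha=1$ and any $s$, all exponents are multiples of $1/(s-1)$. No logarithms arise, because $c_j=0$ for $j\ge0$. Then (\ref{psi}) is a convergent Puiseux series. In the cubic case the singularity is a square-root branch point.

Finally, $\beta$ is an integer only for $(\alpha,s)=(1,2)$, which is the Benjamin--Ono case. In every other case $\pm i\delta$ are branch points, so no solution of type (S) or (K) is meromorphic.

\section{Decay of the Fourier transform}

Fourier inversion gives, for $\xi>0$,
\[
\xi q(\xi)=\frac1{2\pi i}\int_{\re y=0}U'(y)\,e^{-y\xi}\,dy .
\]
The function $U$ is holomorphic in $\re y^2<\delta^2$. By Theorem \ref{th3}, it is also holomorphic in a small disc around $\delta$ cut along $[\delta,\infty)$. These two domains have connected intersection. For small $\delta_1>0$, their union contains the strip $0\le\re y\le\delta+\delta_1$ without the cut.

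For large $|\im y|$ in this strip, (\ref{mix}) gives
\[
|U'(y)|\le|y|^\ell\,W\Bigl(\sqrt{(\im y)^2-(\delta+\delta_1)^2}\Bigr).
\]
The right side is integrable in $\im y$ and tends to zero, since $W$ decreases and $x^\ell W$ is integrable. We may therefore move the contour to $\re y=\delta+\delta_1$, adding a loop along the two sides of the cut and the circle $|y-\delta|=1/\xi$.

The vertical parts contribute $O(e^{-(\delta+\delta_1)\xi})$. On the loop, section 6 and Cauchy's estimate give $U'=f\beta\tau^{-\beta-1}+O(|\tau|^{-1})$. The error contributes $O(e^{-\delta\xi})$. By Hankel's formula, the main term contributes $f\beta\,\xi^\beta e^{-\delta\xi}/\Gamma(\beta+1)+O(e^{-(\delta+\delta_1)\xi})$. For $\xi\ne0$, the transform $\widehat Z(\xi)=\int Ze^{-ix\xi}dx$ has modulus $2\pi q(|\xi|)$. This proves the next statement.

\begin{theorem}\label{th4}
For every solution of type {\rm(S)} or {\rm(K)}, the transform $\widehat Z(\xi)$ has no zeros for $\xi\ne0$, and
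\[
|\widehat Z(\xi)|=\frac{2\pi f}{\Gamma(\beta)}\,|\xi|^{\beta-1}e^{-\delta|\xi|}\bigl(1+O(|\xi|^{-\beta})\bigr)\qquad(|\xi|\to\infty).
\]
\end{theorem}

\section{Psi-series at the lower terminal}

We return to the equation treated in \cite{T},
\begin{equation}\label{RL}
gD^\alpha_xZ+cZ'+aZ+bZ^3=0,\qquad x>0,\quad1<\alpha<2,\quad gb\ne0,
\end{equation}
where $D_x^\alpha$ is the Riemann--Liouville derivative with terminal $0$. Here a majorant argument suffices, as for ordinary differential equations \cite{GG}.

Put $\varphi(r)=R(1-3\alpha/2+r)$. We assume $\alpha\ne4/3$, since at that order $\varphi(0)=0$ and the leading coefficient vanishes. Let $f_0^2=-g\varphi(0)/b$ and $Z=f_0x^{-\alpha/2}(1+w)$. For $\re\rho\ge0$ we have $D_x^\alpha x^{\rho-\alpha/2}=\varphi(\rho)x^{\rho-3\alpha/2}$, and differentiation in $\rho$ gives the rule for logarithms. With $\theta=x\,d/dx$, equation (\ref{RL}) becomes
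\begin{equation}\label{RLw}
\bigl(\varphi(\theta)-3\varphi(0)\bigr)w=\varphi(0)(3w^2+w^3)
-\Bigl[\frac cg\,x^{\alpha-1}\Bigl(\theta-\frac\alpha2\Bigr)+\frac ag\,x^\alpha\Bigr](1+w).
\end{equation}

The function $\varphi_1=\varphi-3\varphi(0)$ is holomorphic for $\re r>\alpha/2-1$ and asymptotic to $r^\alpha$. So it has finitely many zeros with $\re r>0$. Let $\Sigma_0$ be the additive semigroup generated by these zeros, $\alpha-1$ and $\alpha$. On $\Sigma_0$ we have $|\rho|\le C\re\rho$, and $\gamma_0:=\min\re\rho>0$.

Substitute $w=\sum_{\rho\in\Sigma_0}x^\rho p_\rho(\log x)$ into (\ref{RLw}). This gives
\[
\varphi_1(\rho+\partial)\,p_\rho=Q_\rho,\qquad\partial=d/d\log x,
\]
where $Q_\rho$ involves only the $p_{\rho'}$ with $\re\rho'\le\re\rho-\gamma_0$. These equations can always be solved in polynomials. A zero of $\varphi_1$ of multiplicity $m$ contributes $m$ free constants. Fix any choice of them.

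Take $\rho_*$ so large that, for $\rho\in\Sigma_0$ with $\re\rho>\rho_*$, we have $|\varphi_1|\ge C^{-1}|\rho|^\alpha$ on the disc with center $\rho$ and radius $\frac12\re\rho$. Choose $M\ge1$ with $\deg p_\rho\le M\re\rho$ whenever $\re\rho\le\rho_*$. Beyond $\rho_*$ we have $\deg p_\rho=\deg Q_\rho$, so by induction this bound holds for all $\rho$.

Give a polynomial $\sum_k e_k(\log x)^k$ the submultiplicative norm $\sum_k|e_k|(4M)^k$. On polynomials of degree at most $M\re\rho$ we have $\|\partial\|\le\frac14\re\rho$. Cauchy's estimates for $1/\varphi_1$ then give $\|\varphi_1(\rho+\partial)^{-1}\|\le C|\rho|^{-\alpha}$ for $\re\rho>\rho_*$. As $\alpha>1$, this absorbs the factor $O(|\rho|)$ produced by $\theta$ on the right of (\ref{RLw}). For $0<X\le1$, the sums $S_n=\sum_{\re\rho\le n\gamma_0}\|p_\rho\|X^{\re\rho}$ therefore satisfy
\[
S_0=0,\qquad S_{n+1}\le C\bigl(X^{\gamma_0}(1+S_n)+S_n^2+S_n^3\bigr),
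\]
with $C$ independent of $n$ and $X$. For small $X$, induction gives $S_n\le2CX^{\gamma_0}$ for all $n$.

For $0<x<1/e$ we have $|x^\rho p_\rho(\log x)|\le\|p_\rho\|\,(x|\log x|^M)^{\re\rho}$. Hence the series for $w$, $\theta w$ and $\theta^2w$ converge absolutely and uniformly on an interval $(0,x_1]$. Since $x^{-\alpha/2}$ is integrable at $0$, the operator
\[
D_x^\alpha Z(x)=\frac{d^2}{dx^2}\,\frac{x^{2-\alpha}}{\Gamma(2-\alpha)}\int_0^1(1-z)^{1-\alpha}Z(zx)\,dz
\]
may be applied term by term. We have proved the following.

\begin{theorem}\label{th5}
Let $1<\alpha<2$ and $\alpha\ne4/3$. For every choice of the resonance constants, the series
\[
Z(x)=f_0\,x^{-\alpha/2}\Bigl(1+\sum_{\rho\in\Sigma_0}x^\rho p_\rho(\log x)\Bigr)
\]
converges absolutely for small $x>0$, and its sum solves {\rm(\ref{RL})}.
\end{theorem}

For $\alpha=m/n$ this covers every formal solution $x^{-\alpha/2}\sum_ke_kx^{k/2n}$ with $e_0\ne0$, which is the form proposed in \cite{T}. Indeed, by (\ref{RLw}) the least exponent of $w$ outside $\Sigma_0$ would be a zero of $\varphi_1$, and so would belong to $\Sigma_0$.

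\section{Conclusion}

The exponent $\alpha/(1-s)$, obtained in \cite{T} from a formal balance, has been shown to govern the actual singularities of the solitary waves and the kink of the FGL equation, for every real order $0<\alpha<2$. These singularities lie on the imaginary axis. Their leading coefficient and resonance equation differ from those at a Riemann--Liouville terminal. In particular, there are infinitely many positive resonances, where the terminal has finitely many. In both settings the psi-series converges. The branch points give a barrier to integrability in the sense of Painlev\'e in every case except that of Benjamin and Ono.

Several questions remain. We have not decided whether (\ref{psi}) converges when its terms are arranged by increasing exponent instead of in blocks. We have not computed $\delta$ or the constants at the resonances, which depend on the solution globally. Solutions of other shapes, noninteger powers and higher dimensions are not covered here.

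\end{document}
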